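\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=25mm,bottom=25mm,left=28mm,right=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\ex{\mathrm{ex}}
\def\y{\mathbf{y}}
\def\F{\mathbb{F}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}

\title{Tur\'an exponents of bipartite hypergraphs in odd uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bipartite graph $G$ with parts $X$ and $Y$, let $G^{(r)}_{X,Y}$ be the $r$-uniform hypergraph obtained by replacing each vertex of $Y$ with $r-1$ vertices. Suppose that all degrees in $Y$ are at most $s$. Brada\v{c}, Gishboliner, Janzer and Sudakov proved that $\ex(n,G^{(r)}_{X,Y})=O(n^{r-\frac1{s-1}})$, and that this is tight for even $r$. We study the correct form of their theorem for odd $r$. First, we show that
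\[
\ex(n,G^{(r)}_{X,Y})\le n^{r-\frac{3s-4}{2(s-1)^2}+o(1)}
\]
for all odd $r$ and $s\ge4$. Second, we nearly determine the best exponent in the first case, $r=s=3$: it lies between $19/8=2.375$ and $50/21<2.381$, and it is exactly $19/8$ for hypergraphs whose maximum codegree is close to the average. Third, we prove the bound $r-2/s$ conjectured by Mubayi and Verstra\"ete and by Xu, Zhang and Ge for all algebraic hypergraphs of odd uniformity over algebraically closed fields. The upper bounds use a dimension increment argument. The construction uses elliptic quadrics over finite fields.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ of an $r$-uniform hypergraph $H$ is the maximum number of edges in an $H$-free $r$-uniform hypergraph on $n$ vertices. When $H$ is $r$-partite, the basic problem is to find the exponent of $n$ in this function. For graphs, one of the few general answers is due to F\"uredi \cite{Fur} and Alon, Krivelevich and Sudakov \cite{AKS}. If $G$ is bipartite and all degrees on one side are at most $s$, then $\ex(n,G)=O(n^{2-1/s})$, and this exponent cannot be improved in general.

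We consider the following hypergraph version. Let $G$ be a bipartite graph with an ordered bipartition $(X,Y)$. Replace each $y\in Y$ by its own set $S_y$ of $r-1$ new vertices, and let $G^{(r)}_{X,Y}$ have the edges $\{x\}\cup S_y$ for $xy\in E(G)$. We call $G$ \emph{$s$-bounded} if every vertex of $Y$ has degree at most $s$. If $G$ is complete with $|X|=s$ and $|Y|=t$, the resulting hypergraph is denoted by $K^{(r)}_{s,t}$. It was introduced by Mubayi and Verstra\"ete \cite{MV} in order to extend a problem of Erd\H{o}s on generalized four-cycles, and general $G$ were considered by Ergemlidze, Jiang and Methuku \cite{EJM}. Mubayi and Verstra\"ete showed that $\ex(n,K^{(3)}_{s,t})=\Omega(n^{3-2/s})$ for $t>(s-1)!$ and conjectured that this is the right order. Xu, Zhang and Ge \cite{XZG} conjectured the exponent $r-2/s$ for every $r$.

Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS} proved that
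\begin{equation}\label{eq:BGJS}
\ex(n,G^{(r)}_{X,Y})=O\big(n^{r-\frac1{s-1}}\big)
\end{equation}
for every $r\ge3$ and every $s$-bounded $G$. For even $r$ they showed that $K^{(r)}_{s,t}$ attains this bound when $t$ is large, which disproves the latter conjecture. For $K^{(3)}_{s,t}$ with $s\ge3$, on the other hand, they lowered the exponent by an amount of order $s^{-5}$. Ma and Yang \cite{MY} then lowered it by $\frac1{6(s+2)^2}$ for $K^{(r)}_{s,t}$ and every odd $r$. So the answer depends on the parity of $r$, but these savings cover only a vanishing fraction of the gap between $\frac1{s-1}$ and $\frac2s$.

Our first result closes more than half of this gap for every $s$. It applies to all $s$-bounded graphs, and so improves \eqref{eq:BGJS} in its full generality. Throughout, $o(1)$ tends to zero as $n\to\infty$ with $G$ and $r$ fixed.

\begin{theorem}\label{thm:general}
Let $r\ge3$ be odd, let $s\ge3$ and let $G$ be $s$-bounded. Then
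\[
\ex(n,G^{(r)}_{X,Y})\le n^{r-\alpha_s+o(1)},\qquad\text{where}\quad
\alpha_3=\frac{11}{18}\quad\text{and}\quad\alpha_s=\frac{3s-4}{2(s-1)^2}\ \text{ for } s\ge4 .
\]
\end{theorem}

The first case in which parity matters is $r=s=3$. Here the results of \cite{MV,MY} place the exponent of $K^{(3)}_{3,t}$, for $t\ge3$, between $7/3$ and $5/2-1/150$. We reduce the length of this interval from $0.16$ to $1/21$. The \emph{codegree} of a pair of vertices is the number of edges containing it.

\begin{theorem}\label{thm:three}
Let $G$ be $3$-bounded. Then
\[
\ex(n,G^{(3)}_{X,Y})\le n^{50/21+o(1)}.
\]
Moreover, if an $n$-vertex $G^{(3)}_{X,Y}$-free hypergraph $\cH$ has maximum codegree at most $e(\cH)n^{-2+o(1)}$, then $e(\cH)\le n^{19/8+o(1)}$.
\end{theorem}

In view of the conjecture of Mubayi and Verstra\"ete, one might expect that both exponents can be replaced by $7/3$. Our next theorem shows that they cannot. In fact, $19/8$ is best possible.

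\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is a $3$-bounded graph $G$ such that, for all large $n$,
\[
\ex(n,G^{(3)}_{X,Y})\ge n^{19/8-\eps}.
\]
This is witnessed by hypergraphs of maximum codegree at most $n^{3/8}$.
\end{theorem}

Thus for $r=s=3$ the optimal exponent in \eqref{eq:BGJS} is determined to within $1/168$. We stress that the graph in Theorem \ref{thm:lower} is not complete bipartite, and that we do not determine the exponent of $K^{(r)}_{s,t}$.

The proof of Theorem \ref{thm:lower} uses quadric surfaces which contain no lines. These exist over finite fields, but not over algebraically closed ones. Our last result shows that over an algebraically closed field no construction can beat the conjectured exponent. Here the dimension of a variety plays the role of the logarithm of its size.

\begin{theorem}\label{thm:algebraic}
Let $r\ge3$ be odd, let $s\ge2$ and let $G$ be $s$-bounded. Let $V_1,\dots,V_r$ be varieties of dimension at most $N$ over an algebraically closed field, and let $E\subset V_1\times\dots\times V_r$ be constructible. If the $r$-partite hypergraph $E$ is $G^{(r)}_{X,Y}$-free, then $\dim E\le(r-2/s)N$.
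\end{theorem}

This is tight for $K^{(3)}_{s,t}$ with $t$ large (see Remark \ref{rem:tight}).

We prove Theorems \ref{thm:general} and \ref{thm:three} in Section \ref{sec:upper}, Theorem \ref{thm:lower} in Section \ref{sec:lower} and Theorem \ref{thm:algebraic} in Section \ref{sec:alg}. Section \ref{sec:remarks} lists some questions.

\section{Upper bounds}\label{sec:upper}

Fix an odd $r\ge3$, an integer $s\ge3$ and an $s$-bounded graph $G$, and put $R=r-3$. Every $r$-uniform hypergraph has an $r$-partite subgraph with a constant fraction of its edges. So it suffices to consider a sequence of $G^{(r)}_{X,Y}$-free $r$-partite hypergraphs with parts $V_1,\dots,V_r$ of size at most $n$ and with $n^{r-\alpha+o(1)}$ edges, where $n\to\infty$, and to bound $\alpha$ from below. Set
\[
\ell=2-s\alpha .
\]
We may assume that $\ell>0$, since otherwise $\alpha\ge2/s$ and there is nothing to prove.

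The \emph{link} of a set $\tau\subset V_i$ is the family of $(r-1)$-tuples which form an edge with every vertex of $\tau$. Call an $s$-set $\tau\subset V_i$ \emph{poor} if its link does not contain $|V(G^{(r)}_{X,Y})|$ pairwise disjoint members. Any $\max(|X|,s)$ vertices of one part include a poor set, as otherwise $G^{(r)}_{X,Y}$ can be embedded greedily. For every poor set $\tau$, fix a set $C(\tau)$ of $O(1)$ vertices which meets every member of its link, namely the vertex set of a maximal matching.

Here is the idea of the proof. As in \cite{MY}, the parity of $r$ gives three parts, with vertices denoted by $z$, $x$ and $y$, such that a typical $s$-set of $z$'s has its link covered by a few $x$'s, and a typical $s$-set of $x$'s has its link covered by a few $y$'s. The second property yields special $s$-sets of $z$'s in whose links $x$ takes many values. The first property, together with convexity, lets us vary $y$ in these links as well. We take the best possible special sets and the best possible way of varying $y$. Unless $\alpha$ is large, combining them improves one of the two choices.

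\subsection{Dimension}

We would have to pass to almost regular subfamilies many times. It is simpler to do this once, by using Hrushovski's coarse dimension. Take an ultraproduct of our sequence, with relations for the parts, the edges and the sets $C(\tau)$. A definable set $D$ is an ultraproduct of finite sets $D_n$, and its dimension is the ultralimit of $\log|D_n|/\log n$. For finite tuples $a,c$ of vertices, let $\delta(a/c)$ be the infimum of the dimensions of the sets which are definable from $c$ and contain $a$. We write $\delta(a)$ if $c$ is empty. Informally, there are $n^{\delta(a/c)}$ choices for $a$ once $c$ is known. We write $a\equiv a'$ if $a$ and $a'$ have the same type, that is, satisfy the same formulas.

After a suitable countable expansion of the language, the following standard facts hold; see \cite[Section 2]{Hru} or \cite[Section 2.1]{BB}.
\begin{enumerate}[label=(D\arabic*)]
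\item $\delta(a/c)$ depends only on the type of $(a,c)$. It lies in $[0,1]$ if $a$ is a single vertex, and it is $0$ if $a$ lies in a finite set definable from $c$.
\item $\delta(a,b/c)=\delta(b/c)+\delta(a/b,c)$ and $\delta(a/b,c)\le\delta(a/c)$.
\item If $a\equiv a'$, then for all $b,c$ there is $b'$ with $(a',b')\equiv(a,b)$ and $\delta(b'/a',c)=\delta(b/a)$.
\item Every non-empty set $D$ which is definable without parameters contains some $a$ such that $\delta(a)$ is the dimension of $D$.
\end{enumerate}
By (D4) there is an edge $e$ with $\delta(e)=r-\alpha$. Call an edge \emph{typical} if it has the same type as $e$. By (D1) we have the following.
\begin{equation}\label{eq:root}
\text{If $\tau$ is poor and $T$ is in its link, then $\delta(u/\tau)=0$ for some vertex $u$ of $T$.}
\end{equation}

\begin{lemma}\label{lem:copy}
Let $v$ be a vertex and let $c$ be a tuple with $\lambda=\delta(v/c)>0$. Then there is a poor set $\tau=(v_1,\dots,v_s)$ such that $(c,v_j)\equiv(c,v)$ for all $j$ and $\delta(\tau/c)=s\lambda$.
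\end{lemma}

\begin{proof}
By (D3), there are $v_1,v_2,\dots$ with $(c,v_j)\equiv(c,v)$ and $\delta(v_j/c,v_1,\dots,v_{j-1})=\lambda$. They are distinct since $\lambda>0$, so some $s$ of them form a poor set. By (D2), any $s$ of them have dimension $s\lambda$ over $c$.
\end{proof}

We say that $\tau$ is obtained by \emph{copying $v$ over $c$}.

Let $v$ be the vertex of $e$ in $V_i$, let $T$ be the rest of $e$, and let $d_i=\delta(v/T)$. Since $\delta(T)\le r-1$, we can write $d_i=1-\alpha+\eps_i$ with $\eps_i\ge0$. In particular $d_i>0$. Copying $v$ over $T$ gives a poor set $\tau$ with
\begin{equation}\label{eq:star}
\delta(\tau,T)=\delta(T)+sd_i=s+R+\ell_i,\qquad\text{where }\ \ell_i=\ell+(s-1)\eps_i .
\end{equation}
Fix one such pair $(\tau,T)$ and call it the \emph{star} of $V_i$. By \eqref{eq:root}, we can choose an index $\pi(i)\ne i$ such that the vertex of $T$ in $V_{\pi(i)}$ has dimension $0$ over $\tau$. If $j\notin\{i,\pi(i)\}$, then by revealing the vertex in $V_j$ last we get $\delta(\tau,T)\le s+R+d_j$. Hence
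\begin{equation}\label{eq:ld}
\ell_i\le d_j\qquad\text{for all } j\notin\{i,\pi(i)\}.
\end{equation}

As $r$ is odd and $\pi$ has no fixed point, $\pi$ is not an involution. So there is an $i$ for which $i$, $\pi(i)$ and $\pi(\pi(i))$ are distinct. We denote the vertices of these three parts by $z$, $x$ and $y$, in this order, and use the same letters as subscripts in $d$, $\eps$ and $\ell$. We write an edge as $(x,\y,z)$, where $\y$ consists of $y$ and the remaining $R$ vertices. Every typical edge satisfies
\begin{equation}\label{eq:ydeg}
\delta(\y/x,z)\le R+d_y .
\end{equation}

\subsection{The increment argument}

\begin{definition}
A \emph{flag} is a tuple $(\tau,x,\y)$ such that $\tau=(z_1,\dots,z_s)$ is poor and all $(x,\y,z_j)$ are typical edges. Its \emph{weight} is $w=\delta(x,\y/\tau)-R$. It is an \emph{$x$-flag} if $\delta(x/\tau)=0$, and a \emph{$y$-flag} if $\delta(\y/\tau)\le R$.
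\end{definition}

By \eqref{eq:root}, every flag is an $x$-flag or a $y$-flag. By \eqref{eq:ydeg}, an $x$-flag has weight at most $d_y$. Define $g$ by
\begin{equation}\label{eq:g}
s+\ell_z+g=\sup\big(\delta(\tau)+2w\big),
\end{equation}
where the supremum is over all $x$-flags. The star of the part of $z$ is an $x$-flag with $\delta(\tau)+w=s+\ell_z$. Since $\delta(\tau)\le s$, it has $w\ge\ell_z$. Therefore
\begin{equation}\label{eq:gl}
g\ge\ell_z>0 .
\end{equation}
Both theorems will follow from the next statement.

\begin{proposition}\label{prop:main}
At least one of the following inequalities holds:
\begin{align}
(s-1)\ell_x+g&\le d_y,\label{eq:A}\\
s\ell_x+(s-1)g-\ell_z&\le(s-2)d_y.\label{eq:B}
\end{align}
\end{proposition}

We first turn a nearly optimal $x$-flag into a way of changing $\y$ in a typical edge.

\begin{lemma}\label{lem:move}
For every $\theta>0$ there are typical edges $(x,\y,z)$ and $(x,\y',z)$ such that the numbers $a=\delta(\y'/x,\y,z)$ and $\rho=\delta(\y'/x,\y)-a$ satisfy
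\[
a-(s-1)\rho\ge R+g-\theta\qquad\text{and}\qquad (s-1)\rho\le d_y-g+\theta .
\]
\end{lemma}

\begin{proof}
Take an $x$-flag $(\tau,x,\y)$ which is within $\theta$ of the supremum in \eqref{eq:g}. By (D3), there is $\y'$ with $(\tau,x,\y')\equiv(\tau,x,\y)$ and $\delta(\y'/\tau,x,\y)=R+w$. Then
\[
\delta(\tau,x,\y,\y')=\delta(\tau)+2w+2R\ge s+\ell_z+g-\theta+2R .
\]
Let $z$ be an element of $\tau$ maximizing $\delta(z/x,\y,\y')$, and define $a$ and $\rho$ accordingly. By (D2), this maximum equals $d_z-\rho$. Hence, using \eqref{eq:star},
\[
\delta(\tau,x,\y,\y')\le\delta(x,\y)+(a+\rho)+s(d_z-\rho)=s+R+\ell_z+a-(s-1)\rho .
\]
This proves the first inequality. The second follows because $a\le R+d_y$ by \eqref{eq:ydeg}.
\end{proof}

Next we describe the special sets of $z$'s.

\begin{definition}
A \emph{fan} is a tuple $(\xi,\y,z)$, where $\xi=(x_1,\dots,x_s)$, such that all $(x_i,\y,z)$ are typical edges and $\delta(\y/\xi)\le R$. Its \emph{value} is $\delta(\xi,\y)-R+s\,\delta(z/\xi,\y)$. Let $\Phi$ be the supremum of the values of fans.
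\end{definition}

Every fan has $\delta(\xi,\y)-R\le s$. The star of the part of $x$ is a fan, since in it $\delta(y/\xi)=0$. By \eqref{eq:star} it has $\delta(z/\xi,\y)\ge\ell_x$, so its value is at least $s+s\ell_x$. Thus
\begin{equation}\label{eq:Phi}
\Phi\ge s+s\ell_x .
\end{equation}

\begin{lemma}\label{lem:yflag}
Every $y$-flag $(\tau,x,\y)$ satisfies $\delta(\tau,\y)-R+s\,\delta(x/\tau,\y)\le\Phi$.
\end{lemma}

\begin{proof}
Let $h=\delta(x/\tau,\y)$. If $h=0$, the left-hand side is at most $s\le\Phi$. Otherwise, obtain $\xi$ by copying $x$ over $(\tau,\y)$. Apply \eqref{eq:root} to $\xi$ and each of the tuples $(\y,z_j)$. Either some vertex of $\y$ has dimension $0$ over $\xi$, or $\delta(\tau/\xi)=0$. In both cases $\delta(\y/\xi)\le R$, where in the second case we use that $\delta(\y/\tau)\le R$. So every $(\xi,\y,z_j)$ is a fan, and
\[
\delta(\tau,\y)+sh=\delta(\xi,\y,\tau)\le\delta(\xi,\y)+s\max_j\delta(z_j/\xi,\y)\le\Phi+R .\qedhere
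\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that \eqref{eq:A} fails. Let $\theta>0$ be so small that $2\theta<g$ and $d_y-g+\theta<(s-1)\ell_x$. Take $a$ and $\rho$ from Lemma \ref{lem:move}, so that $\rho<\ell_x$. Take a fan $(\xi,\y,z)$ of value at least $\max(\Phi-\theta,s+s\ell_x)$, and let $\lambda=\delta(z/\xi,\y)$. Note that $\lambda\ge\ell_x$.

The edge $(x_s,\y,z)$ is typical. So by Lemma \ref{lem:move} and (D3) there is $\y'$ such that $(x_s,\y',z)$ is typical, $\delta(\y'/x_s,\y)=a+\rho$ and $\delta(\y'/\xi,\y,z)=a$. Write $\delta(\y'/\xi,\y)=a+\rho'$. Then $\rho'\le\rho$, and (D2) gives
\[
\delta(z/\xi,\y,\y')=\lambda-\rho'>0 .
\]
Obtain $\tau$ by copying $z$ over $(\xi,\y,\y')$. Then $(\tau,x_s,\y')$ and all $(\tau,x_i,\y)$ are flags, and
\begin{equation}\label{eq:total}
\delta(\tau,\xi,\y,\y')=\delta(\xi,\y)+s\lambda+a-(s-1)\rho'\ge\Phi+2R+g-2\theta .
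\end{equation}

We now bound this dimension from above. Observe that $\delta(\y/\tau)\le R$. Indeed, otherwise all $(\tau,x_i,\y)$ would be $x$-flags, so $\delta(\xi/\tau)=0$ and $\delta(\y/\tau)\le\delta(\y/\xi)\le R$ after all. Put $P=\delta(\tau,\y)-R$ and $h=\max_i\delta(x_i/\tau,\y)$. Then $P\le\delta(\tau)$, and $P+sh\le\Phi$ by Lemma \ref{lem:yflag}. If $w$ is the weight of the flag $(\tau,x_s,\y')$, it follows that
\[
\delta(\tau,\xi,\y,\y')\le\delta(\tau,\y)+(s-1)h+\delta(x_s,\y'/\tau)\le2R+\frac{(s-1)\Phi+\delta(\tau)}{s}+w .
\]
Comparing this with \eqref{eq:total}, we get
\begin{equation}\label{eq:increment}
\delta(\tau)+sw\ge\Phi+s(g-2\theta)>\Phi .
\end{equation}
If $(\tau,x_s,\y')$ were a $y$-flag, then $\delta(\y'/\tau)-R\le0$, and Lemma \ref{lem:yflag} would give
\[
\delta(\tau)+sw\le\delta(\tau)+\big(\delta(\y'/\tau)-R\big)+s\,\delta(x_s/\tau,\y')\le\Phi ,
\]
contrary to \eqref{eq:increment}. So it is an $x$-flag, and by \eqref{eq:g} we have $\delta(\tau)+sw\le s+\ell_z+g+(s-2)d_y$. Combining this with \eqref{eq:Phi} and \eqref{eq:increment} and letting $\theta\to0$, we obtain \eqref{eq:B}.
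\end{proof}

\subsection{Deducing the theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We first bound $d_y$, in the spirit of the codegree bounds in \cite{BGJS,MY}. Let $M=\max(\eps_x,\eps_z)$. When $i$ is the part of $y$, we may take $j$ in \eqref{eq:ld} to be the part of $x$ or that of $z$. Hence $\ell_y\le1-\alpha+M$. Since $\ell_y=3-\alpha-s+(s-1)d_y$, this says that
\[
d_y\le\frac{s-2+M}{s-1}.
\]
Recall that $g\ge\ell_z$. If \eqref{eq:A} holds, then $s\ell+(s-1)M\le d_y$. If \eqref{eq:B} holds, then $(2s-2)\ell+(s-2)(s-1)M\le(s-2)d_y$. Therefore
\[
\ell\le\max\left(\frac{s-2}{s(s-1)},\ \frac{(s-2)^2}{2(s-1)^2}\right).
\]
The maximum is $1/6$ for $s=3$, and it is the second term for $s\ge4$. As $\alpha=(2-\ell)/s$, we get $\alpha\ge\alpha_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Now $r=s=3$, so $R=0$ and $\y=y$. Write $d=1-\alpha=(1+\ell)/3$. By \eqref{eq:gl}, inequality \eqref{eq:B} implies \eqref{eq:A}. So we always have
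\begin{equation}\label{eq:A3}
2\ell_x+g\le d_y,
\end{equation}
and in particular
\begin{equation}\label{eq:first}
3\ell+2\eps_z\le d+\eps_y .
\end{equation}
If $\eps_y\le\eps_z$, this gives $3\ell\le d$, that is, $\ell\le1/8$ and $3-\alpha\le19/8$. Under the assumption on the maximum codegree we have $\eps_y=0$, so the second statement of the theorem follows. If $\pi$ is a $3$-cycle, we may name the parts so that $\eps_y$ is the smallest $\eps_i$, and we get the same bound.

It remains to treat the case where $\pi$ maps the part of $y$ to the part of $x$. Let $(\eta,x,z)$ be the star of the part of $y$, where $\eta=(y_1,y_2,y_3)$. Then $\delta(x/\eta)=0$, so $\delta(z/\eta,x)\ge\ell_y$ by \eqref{eq:star}. Copying $z$ over $(\eta,x)$ gives a poor set $\tau$ with $\delta(\tau,\eta,x)\ge3+3\ell_y$. By \eqref{eq:root}, either $\delta(x/\tau)=0$ or $\delta(\eta/\tau)=0$, and the latter implies the former. So all $(\tau,x,y_i)$ are $x$-flags. The largest of their weights satisfies $\delta(\tau)+3w\ge3+3\ell_y$ and $w\le d_y$. Hence $g\ge3\ell_y-d_y-\ell_z$. Substituting this into \eqref{eq:A3} yields
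\[
4\ell+4\eps_y\le2d+2\eps_z .
\]
Adding four times \eqref{eq:first}, we get $16\ell\le6d=2+2\ell$. Thus $\ell\le1/7$ and $3-\alpha\le50/21$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}. Fix a small $\gamma>0$ and let $q$ be a large prime. All implied constants depend only on $\gamma$. We first build a geometric hypergraph with about $q^{19}$ edges, which has too many vertices. We then merge its vertices at random into about $q^8$ classes.

\subsection{The geometric hypergraph}

A \emph{$k$-flat} is a $k$-dimensional affine subspace of $\F_q^7$. We will choose some $4$-flats, called \emph{blocks}, some points, called \emph{apexes}, and two quadratic forms $Q_0,Q_1$ on $\F_q^7$. A \emph{cone} is a pair $(a,c)$, where $a$ is an apex and $c\in\F_q$. For a block $B$, a cone $(a,c)$ and a point $p$, call the triple $(B,(a,c),p)$ \emph{admissible} if
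\begin{itemize}
\item $a,p\in B$;
\item $Q_0(p-a)\ne0$ and $Q_1(p-a)=c\,Q_0(p-a)$;
\item $Q_1-cQ_0$ does not vanish identically on any $2$-dimensional linear subspace of $B-a$.
\end{itemize}
Note that $p\ne a$, and that $c$ is determined by the line through $a$ and $p$.

\begin{lemma}\label{lem:choice}
We can make these choices so that every plane lies in $O(1)$ blocks, every $5$-flat contains $O(1)$ blocks, every line contains $O(1)$ apexes, and there are $\Omega(q^{16-2\gamma})$ admissible triples.
\end{lemma}

\begin{proof}
Make each of the $\Theta(q^{15})$ $4$-flats a block with probability $q^{-6-\gamma}$, make each point an apex with probability $q^{-1-\gamma}$, and choose $Q_0,Q_1$ uniformly, all independently. A plane lies in $O(q^6)$ $4$-flats, a $5$-flat contains $O(q^5)$ of them, and a line has $q$ points. So a given flat violates its bound, with constant $C$, with probability $O(q^{-\gamma})^C$. For large $C$, the first three properties hold with probability at least $1-q^{-100}$.

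Fix a $4$-flat $B$, a point $a\in B$ and $c\in\F_q$. The restriction of $Q_1-cQ_0$ to $B-a$ is a uniformly random form in four variables, independent of $Q_0$. With probability $\Omega(1)$ it is non-degenerate and elliptic. In that case it has $(q^2+1)(q-1)$ non-zero zeros and vanishes on no $2$-dimensional subspace (see \cite{Hir}). At each of these zeros, $Q_0$ is non-zero with probability $1-1/q$. So the expected number of admissible triples is
\[
\Omega\big(q^{15}\cdot q^4\cdot q\cdot q^3\cdot q^{-6-\gamma}\cdot q^{-1-\gamma}\big)=\Omega(q^{16-2\gamma}).
\]
There are never more than $O(q^{24})$ of them, so some outcome has all four properties.
\end{proof}

Double counting now shows that a line lies in $O(q^3)$ blocks, a point lies in $O(q^6)$ blocks, and there are $O(q^9)$ blocks. Also, there are $O(q^6)$ apexes, and each block contains $O(q^3)$ of them.

Take $q^3$ disjoint copies of this geometry. Let $\cH_0$ be the $3$-partite hypergraph whose parts consist of the blocks, the cones and the points of all copies, and whose edges are the admissible triples. It has $\Omega(q^{19-2\gamma})$ edges, and its parts have sizes $O(q^{12})$, $O(q^{10})$ and $q^{10}$. Its \emph{shadow} is the graph of pairs contained in an edge.

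We define two families $\cS\subset\cT$ of $3$-sets, each lying within one part.
\begin{itemize}
\item Three blocks belong to $\cT$ if they share a line, and to $\cS$ if they share a plane.
\item Three cones belong to $\cT$ if their apexes are distinct and lie in a common block, and to $\cS$ if the apexes are also collinear.
\item Three points belong to $\cT$ if they lie in a common block. They never belong to $\cS$.
\end{itemize}

\begin{lemma}\label{lem:base}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item Every $3$-set with non-empty link in $\cH_0$ belongs to $\cT$. The link of a member of $\cT\setminus\cS$ is covered by $O(1)$ vertices.
\item We have $|\cT|=O(q^{24})$. Each vertex is in $O(q^{14})$ members of $\cT$, and each pair is in $O(q^7)$.
\item The shadow has $O(q^{16})$ edges and maximum degree $O(q^7)$. All codegrees in $\cH_0$ are $O(q^3)$.
\item A set all of whose $3$-subsets belong to $\cS$ has size $O(1)$.
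\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $((a,c),p)$ is in the link of three blocks, then they all contain the line through $a$ and $p$. If they share no plane, this line is their intersection. So there are $O(1)$ choices for $a$, and $c$ is determined.

If $(B,p)$ is in the link of three cones, then their apexes lie in $B$. The apexes are distinct, since $a$ and $p$ determine $c$. If they are not collinear, there are $O(1)$ choices for $B$.

Finally, let $(B,(a,c))$ be in the link of three points. If the points are not collinear, there are $O(1)$ choices for $B$. Suppose that they lie on a line $L$. If $a\notin L$, then $Q_1-cQ_0$ vanishes in three distinct directions of the $2$-dimensional space spanned by $L-a$. It then vanishes on all of this space, contrary to admissibility. So $a\in L$. This leaves $O(1)$ choices for $a$, and $c$ is determined by $L$.

(b) There are $O(q^{15})$ lines in all copies together, a block contains $O(q^6)$ lines, and two blocks share $O(q^4)$ lines. Each line lies in $O(q^3)$ blocks, which gives the bounds for triples of blocks. For the other two parts, note that a block contains $q^4$ points and the apexes of $O(q^4)$ cones. So the three counts are $O(q^{12}\cdot q^{12})$, $O(q^6\cdot q^8)$ and $O(q^3\cdot q^4)$.

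(c) In the shadow, a block has degree $O(q^4)$, a point has degree $O(q^6)$ and a cone has degree $O(q^7)$. Every edge of the shadow contains a block or a point, so there are $O(q^{16})$ edges. A block and a cone extend to an edge of $\cH_0$ only by zeros of a non-zero quadratic form in four variables. A block and a point extend in at most one way for each apex in the block. A cone and a point extend only by blocks through a fixed line. Each case gives $O(q^3)$.

(d) For cones, the apexes are distinct and lie on one line. For blocks, if two of them meet in exactly a plane, then all of them contain this plane. Otherwise any two meet in a $3$-flat. Fix two of the blocks, $B_1$ and $B_2$. Any other block $B$ either contains $B_1\cap B_2$, or is spanned by the distinct $3$-flats $B\cap B_1$ and $B\cap B_2$. In the second case it lies in the $5$-flat spanned by $B_1$ and $B_2$. By Lemma \ref{lem:choice}, there are $O(1)$ blocks of each kind.
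\end{proof}

\subsection{Merging vertices}

Let $N=\lceil q^{8+\gamma}\rceil$. Give each part of $\cH_0$ its own set of $N$ colours, and colour every vertex independently and uniformly from the set of its part.

\begin{lemma}\label{lem:hash}
Let $k\le3$. Let $\mathcal F$ be a family of $k$-sets in one part such that, for all $0\le j<k$, every $j$-set lies in $O(q^{8(k-j)})$ members. Fix $k$ colours. Then with probability at least $1-q^{-100}$, only $O(1)$ members of $\mathcal F$ receive exactly these colours.
\end{lemma}

\begin{proof}
By the sunflower lemma of Erd\H{o}s and Rado \cite{ER}, any family of more than $k!m^k$ such members contains a sunflower with $m$ petals. There are at most $q^{25}\cdot O(q^{8(k-j)})^m$ sunflowers in $\mathcal F$ with $m$ petals and a kernel of size $j$. Each of them uses only the given colours with probability at most $(k/N)^{(k-j)m}$. The resulting bound is $q^{25}\cdot O(q^{-\gamma})^m$, which suffices if $m$ is a large constant.
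\end{proof}

For a set $J$ of colours of one part, let $W_J$ be the set of vertices which form a member of $\cS$ with two vertices having distinct colours from $J$.

\begin{lemma}\label{lem:colour}
With probability $1-o(1)$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item Any three distinct colours are received by $O(1)$ members of $\cT$.
\item If $|J|\le4$, then only $O(1)$ colours outside $J$ appear more than once in $W_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemmas \ref{lem:base}(b) and \ref{lem:hash} and a union bound.

For (b), we first show that with probability $1-o(1)$ we have $|W_{\{i,j\}}|=O(q^4)$ for all $i\ne j$. By Chernoff's bound, we may assume that each colour is used on $O(q^4)$ blocks or on $O(q^2)$ cones. A block shares a plane with $O(q^6)$ other blocks, and by Lemma \ref{lem:hash} only $O(1)$ of these have colour $j$. So $O(q^4)$ pairs of blocks with colours $i,j$ meet in exactly a plane, and each of them contributes $O(1)$ vertices to $W_{\{i,j\}}$. The pairs of blocks which share a $3$-flat form a graph with maximum degree $O(q^4)$ and $O(q^{16})$ edges. By Lemma \ref{lem:hash}, $O(1)$ of them have colours $i,j$, and each contributes $O(q^3)$ vertices. Similarly, each copy of the geometry has $O(q^7)$ cones, of which $O(1)$ have colour $j$. So $O(q^2)$ pairs of cones with colours $i,j$ lie in a common copy, and each contributes $O(q)$ vertices. This proves the claim.

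Now fix $J$ and reveal its colour classes. This determines $W_J$, and the other vertices of the part are still coloured independently and uniformly with $N-|J|$ colours. If $|W_J|=O(q^4)$, then the probability that $m$ of these colours appear more than once in $W_J$ is $O(|W_J|^2/N)^m=O(q^{-\gamma})^m$. Take $m$ to be a large constant and apply a union bound over $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Delete an edge of $\cH_0$ if one of its pairs receives the same two colours as another pair of the shadow. By Lemma \ref{lem:base}(c), a given edge is deleted with probability $O(q^{16}/N^2+q^7/N)=o(1)$. Fix a colouring for which Lemma \ref{lem:colour} holds and at least half of the edges survive. Let $\cH$ be the hypergraph on the $3N$ colours whose edges are the colour sets of the surviving edges.

Each pair contained in an edge of $\cH$ comes from a unique pair of the shadow. Hence $\cH$ has $\Omega(q^{19-2\gamma})$ edges and maximum codegree $O(q^3)$. For the same reason, every pair in the link of three colours is the image of a pair in the link of a member of $\cT$ with these colours. By Lemmas \ref{lem:base}(a) and \ref{lem:colour}(a), there is therefore a constant $t$ with the following property. If the link of three colours in $\cH$ contains $t$ disjoint pairs, then some member of $\cS$ receives these colours.

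Let $k$ be a large constant. Let $G$ have $|X|=k$, and for each $3$-subset of $X$ let $Y$ contain $t$ vertices with exactly this neighbourhood. Suppose that $\cH$ contains $G^{(3)}_{X,Y}$. Then the image of $X$ is a set $I$ of $k$ colours of one part, and for each $3$-subset of $I$ we can fix a member of $\cS$ with these colours.

Let $k'$ be a constant exceeding the bound in Lemma \ref{lem:base}(d). Call a pair $(J,i)$ \emph{bad} if $|J|\le4$, $i\notin J$ and $i$ appears more than once in $W_J$. By Lemma \ref{lem:colour}(b), a random $k'$-subset of $I$ contains $O(1/k)$ bad pairs in expectation. So if $k$ is large, some $k'$-subset $I'$ contains none. Consider two $3$-subsets of $I'$ containing a colour $i$, and let $J$ consist of their other colours. Since $(J,i)$ is not bad, the two members of $\cS$ which we fixed use the same vertex of colour $i$. We thus obtain $k'$ vertices all of whose $3$-subsets belong to $\cS$, a contradiction.

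So $\cH$ is $G^{(3)}_{X,Y}$-free. Given $n$, use Bertrand's postulate to choose $q=\Theta(n^{1/(8+\gamma)})$ with $3N\le n$, and add isolated vertices. The number of edges is $\Omega(n^{(19-2\gamma)/(8+\gamma)})$, which is at least $n^{19/8-\eps}$ if $\gamma$ is small and $n$ is large. The maximum codegree is $O(q^3)\le n^{3/8}$.
\end{proof}

\section{An improved upper bound for algebraic hypergraphs}\label{sec:alg}

For varieties, the convexity in Section \ref{sec:upper} can be replaced by the theorem on the dimension of fibres \cite[Exercise II.3.22]{Har}. If $W\to W'$ is a dominant morphism of irreducible varieties, then every component of every non-empty fibre has dimension at least $\dim W-\dim W'$.

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Let $K$ be the field. We take points in an algebraically closed extension of infinite transcendence degree, over which $E$ is still $G^{(r)}_{X,Y}$-free by the Nullstellensatz. We may assume that $N\ge1$. Let $\delta(a/c)$ be the transcendence degree of $K(a,c)$ over $K(c)$, divided by $N$. Then (D2) holds. So does \eqref{eq:root}. Indeed, the link of a poor set $\tau$ has only finitely many covers of minimum size, and these are permuted by the automorphisms fixing $K(\tau)$. Hence their vertices are algebraic over $K(\tau)$.

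To copy $v$ over $c$, let $C$ be the locus of $v$ over the algebraic closure of $K(c)$, and let $\tau$ be a generic point of $C^s$ over this field. Then $\delta(\tau/c)=s\,\delta(v/c)$. If $\delta(v/c)>0$, then $\tau$ is poor. This is because all generic points of $C^s$ are conjugate, and a long sequence of independent generic points of $C$ contains a poor set.

Write $\dim E=(r-\alpha)N$ and suppose that $\ell=2-s\alpha>0$. Fix a component of maximum dimension of the closure of $E$, and call its generic points over $K$ typical edges. They belong to $E$. Define $R$, the stars, the numbers $\ell_i\ge\ell$ and the parts of $z,x,y$ as in Section \ref{sec:upper}. Let $W$ be the locus over $K$ of the star of the part of $z$. This is an irreducible variety of tuples $(\tau,x,\y)$. It has dimension $(s+R+\ell_z)N$, while its projection to the coordinates $(\tau,x)$ has dimension at most $sN$. So every component of every non-empty fibre of this projection has dimension greater than $RN$.

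Now let $(\xi,\y,z)$ be the star of the part of $x$. As before, $\delta(\y/\xi)\le R$ and $\delta(z/\xi,\y)\ge\ell_x$. Copying $z$ over $(\xi,\y)$ gives a poor set $\tau=(z_1,\dots,z_s)$ with
\begin{equation}\label{eq:alg}
\delta(\tau,\xi,\y)\ge s+R+s\ell_x .
\end{equation}
Fix $x_i$ in $\xi$, and let $C$ be the locus of $z$ over the algebraic closure of $K(x_i,\y)$. Since $(x_i,\y,z)$ is typical, $W$ contains $(\tau',x_i,\y)$ for a generic point $\tau'$ of $C^s$, and hence for every point of $C^s$. In particular, $(\tau,x_i,\y)\in W$.

Take a component through this point of the fibre over $(\tau,x_i)$. Let $(\tau,x_i,\y')$ be its generic point over the algebraic closure of $K(\tau,x_i)$, so that $\delta(\y'/\tau)>R$. Each $(x_i,\y',z_j)$ lies in the chosen component of the closure of $E$ and specializes to the typical edge $(x_i,\y,z_j)$. It is therefore a typical edge itself. No vertex of $\y'$ is algebraic over $K(\tau)$, so \eqref{eq:root} gives $\delta(x_i/\tau)=0$. This holds for every $i$. Hence $\delta(\tau,\xi,\y)\le\delta(\tau)+\delta(\y/\xi)\le s+R$, contradicting \eqref{eq:alg}.
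\end{proof}

\begin{remark}\label{rem:tight}
For $r=3$ and $N=s$, the bound is attained using generic polynomials, as in \cite{BBK,Bukh}. Let $f$ be a generic polynomial on $K^s\times K^s$ of degree at most $m=s^2$ in each argument. Fix distinct $x_1,\dots,x_s$. The polynomials $f(x_i,\cdot)$ can be prescribed independently, and vanishing on a given infinite set imposes at least $m+1$ linear conditions on each of them. So the $f$ for which they have infinitely many common zeros form a set of codimension greater than $s^2$. Thus, for generic $f$, any $s$ distinct points on either side have finitely many common zeros, and by B\'ezout's theorem at most $m^s$. It follows that $\{(x,y,z):f(x,y)=f(x,z)=0\}$ is $K^{(3)}_{s,t}$-free for $t>m^s$. Its dimension is $3s-2$.
\end{remark}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item We conjecture that $\ex(n,G^{(3)}_{X,Y})\le n^{19/8+o(1)}$ for every $3$-bounded $G$. By \eqref{eq:first}, a counterexample must have $\eps_y>2\eps_z$, so its typical edges cover only a polynomially small fraction of the pairs $xz$.
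\item In Section \ref{sec:lower}, copies of $K^{(3)}_{3,t}$ can arise only from members of $\cS$, that is, from three collinear apexes or three blocks through a plane. We do not know whether these can be removed, or whether $K^{(3)}_{3,t}$ itself has exponent close to $19/8$ for large $t$.
\item For large $s$, Theorem \ref{thm:general} gives the exponent $r-(3/2+o(1))/s$, while Theorem \ref{thm:algebraic} gives $r-2/s$ in the algebraic setting. What is the right constant for arbitrary hypergraphs of odd uniformity?
\end{itemize}

\end{document}
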